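\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Universality of affine Deligne-Lusztig varieties of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the affine flag variety, non-emptiness of a basic affine Deligne-Lusztig variety is decided by a criterion in the affine Weyl group, and the variety is assembled from classical Deligne-Lusztig varieties. We show that both features disappear at principal congruence level two. For every affine variety $V$ over $\overline{\F}_q$ and every $m\geq 2$, we construct a basic affine Deligne-Lusztig variety of level $m$ for some $GL_{2n}$, of minuscule Hodge type, which maps smoothly onto $V$. The same holds for $GSp_{2n}$ when $m\geq 3$. Thus every reduced singularity occurs, and the non-emptiness problem contains the problem of solving arbitrary polynomial equations. In mixed characteristic it follows that recognizing the $p^2$-torsion of a supersingular abelian variety is at least as hard as solving such equations.
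\end{abstract}

\maketitle

\section{Introduction}

Affine Deligne-Lusztig varieties record how the $\sigma$-conjugacy classes of a loop group meet the double cosets of a level subgroup. For abelian varieties in characteristic $p$, their non-emptiness expresses which Newton polygons are compatible with a given finite amount of $p$-power torsion.

At Iwahori level, the question has a combinatorial answer for basic classes. A criterion was conjectured by Reuman and by G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR}. Beazley \cite{Be} proved it for a family of elements by reducing to those with elliptic finite part. G\"ortz and He \cite{GH} treated the shrunken Weyl chambers, and G\"ortz, He, and Nie \cite{GHN} settled the general case. He \cite{He} showed that the reduction method of Deligne and Lusztig breaks every such variety into iterated fibrations over classical Deligne-Lusztig varieties. By work of Viehmann \cite{Vi}, the first principal congruence subgroup leads back to Iwahori double cosets. This is the level which sees the $p$-torsion of an abelian variety. Ziegler \cite{Zi} gave a combinatorial test for the $p$-kernels that occur in an isogeny class. Recently Muller \cite{Mu} and Shimada \cite{Sh} made the supersingular Siegel case explicit, and in Muller's formulation the criterion is reachability in a finite graph.

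Much less is known at deeper level. Affine Deligne-Lusztig varieties of higher level were introduced by Ivanov \cite{Iv}, and particular families of them have been used to realize representations of $p$-adic groups (see also \cite{CI}). The corresponding stratifications by $p^m$-torsion were studied by Vasiu \cite{Vas} and by Nicole, Vasiu, and Wedhorn \cite{NVW}. Lau, Nicole, and Vasiu \cite{LNV} determined how large $m$ must be for the $p^m$-torsion to force the Newton polygon. Between $m=1$ and that bound we know of no general non-emptiness criterion, even for basic classes.

In this paper we prove that the problem is universal as soon as $m=2$, in the sense of Mn\"ev \cite{Mn} and Vakil \cite{Vak}. Every affine variety is the smooth image of an entire basic affine Deligne-Lusztig variety. Our examples lie over Iwahori double cosets with elliptic finite part, which are the base case of the induction in \cite{Be}.

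\subsection{Notation}

Let $F$ be either $\F_q((\pi))$ or $\Q_p$, and in the second case put $\pi=q=p$. Let $k=\overline{\F}_q$. Let $L$ be the completed maximal unramified extension of $F$, with ring of integers $\cO$ and Frobenius $\sigma$. By an \emph{affine variety} we mean a reduced affine $k$-scheme of finite type, possibly reducible or empty.

The group $G$ is $GL_{2n}$ or $GSp_{2n}$, with Lie algebra $\mathfrak g$. The standard basis of $L^{2n}$ is $e_0,\dots,e_{2n-1}$. In the symplectic case we write $f_a=e_{n+a}$ for $0\leq a<n$; the two halves of the basis span isotropic subspaces, and $\langle e_a,f_{a'}\rangle=\delta_{aa'}$. Put $K=G(\cO)$ and $K_m=\ker(K\to G(\cO/\pi^m))$, and let $\pi^\mu$ be the block diagonal matrix $\operatorname{diag}(\pi 1_n,1_n)$. Throughout, $b$ represents the basic $\sigma$-conjugacy class $[b]$ which meets $K\pi^\mu K$. Thus $y\in K\pi^\mu K$ lies in $[b]$ if and only if all slopes of $y\sigma$ equal $1/2$. The $\sigma$-centralizer of $b$ is $J_b(F)$.

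For $m\geq2$, writing $h=1+\pi^mZ$ identifies $K_m/K_{m+2}$ with $\mathfrak g\otimes\cO/\pi^2$. We regard this as an affine space by expanding each coordinate of $Z$ as $[z]+\pi[z']$, where brackets denote Teichm\"uller lifts. We write $z(a,a')\in k$ for the residue of the coefficient of $e_{a'}$ in $Ze_a$.

\subsection{Affine Deligne-Lusztig varieties of higher level}

For $x\in K\pi^\mu K$, the affine Deligne-Lusztig variety of level $m$ is
\[
X^m_x(b)=\{g\in G(L)/K_m : g^{-1}b\sigma(g)\in K_mxK_m\}.
\]
In equal characteristic we give it the reduced scheme structure. It is closed in $G(L)/K_m$ by Lemma \ref{T:coset} below. It is locally of finite type, since this holds for affine Deligne-Lusztig varieties in the affine Grassmannian \cite{HV}. Because $h_1xh_2$ is $\sigma$-conjugate to $\sigma^{-1}(h_2)h_1x$, the set $X_x^m(b)$ is non-empty if and only if $K_mx$ meets $[b]$.

For $F=\Q_p$, let $\mathbb X_x$ be the $p$-divisible group with Dieudonn\'e module $(\cO^{2n},x\sigma)$. The groups $\mathbb X_{hx}$ with $h\in K_m$ are, up to isomorphism, the $p$-divisible groups whose $p^m$-torsion is $\mathbb X_x[p^m]$; see Section \ref{S:corproof}. Hence $K_mx\cap[b]$ parameterizes the supersingular lifts of this finite group scheme.

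\subsection{Statement of the theorem}

In the next three statements we fix either the family $GL_{2n}$ and a level $m\geq2$, or the family $GSp_{2n}$ and a level $m\geq3$.

\begin{theorem}\label{T:main}
Let $F=\F_q((\pi))$, and let $V$ be an affine variety. There exist $n$, an element $x\in K\pi^\mu K$, and a smooth surjective $J_b(F)$-invariant morphism
\[
X_x^m(b)\longrightarrow V.
\]
\end{theorem}

In particular, every reduced singularity over $k$ occurs on some $X^m_x(b)$, up to a smooth factor. Theorem \ref{T:main} will follow from an exact computation of $K_mx\cap[b]$, which is valid in both characteristics.

\begin{theorem}\label{T:lifts}
Let $F$ be $\F_q((\pi))$ or $\Q_p$, and let $V$ be an affine variety. There exist $n$, a monomial matrix $x_0\in K\pi^\mu K\cap[b]$ which permutes the coordinate lines cyclically, an element $x\in K_{m-1}x_0$, and a closed subvariety
\[
Y\subseteq K_m/K_{m+2},\qquad Y\cong V\times\A^N\ \text{for some }N,
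\]
such that for $h\in K_m$ we have $hx\in[b]$ if and only if $hK_{m+2}\in Y$.
\end{theorem}

\begin{cor}\label{T:abelian}
Fix a prime $p$. A finite system of polynomial equations over $\F_p$ can be converted in polynomial time into an integer matrix $x$ with the following property. The system has a solution in $\overline{\F}_p$ if and only if $\mathbb X_x[p^m]$ is isomorphic to the $p^m$-torsion of a supersingular abelian variety. In the symplectic case, the abelian variety is principally polarized and the isomorphism respects the pairings. In particular, these recognition problems are NP-hard.
\end{cor}

For $GL_{2n}$, the results recalled above show that the bound $m\geq2$ marks exactly where the combinatorial theory ends. We do not settle the case $m=2$ for $GSp_{2n}$; see Remark \ref{R:symplectic}.

The proof runs as follows. We view $x_0\sigma$ as a walk around a cycle, and the other entries of $hx$ as jumps across the cycle. In Section \ref{S:slopes} we show that $hx$ is basic exactly when certain sums over closed walks vanish, with a separate equation for each length of walk. At level $m\geq2$, the shape of the cycle can be chosen so that the relevant jumps occur only at prescribed positions. The equations then prescribe selected coefficients in a product of two sparse polynomials in $\sigma$. We prove in Section \ref{S:sparse} that such equations are universal, and we construct the cycles in Sections \ref{S:GL} and \ref{S:GSp}.

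\section{Several results on slopes}\label{S:slopes}

Let $L'=L(\varpi)$ with $\varpi^2=\pi$, and extend $\sigma$ by $\sigma(\varpi)=\varpi$. We normalize $\val(\varpi)=1$, and we measure slopes over $L'$ with this valuation.

\subsection{First returns}

The following lemma is a variant of the Cayley-Hamilton method of Oort \cite{Oo} which does not require a cyclic vector.

\begin{lemma}\label{T:return}
Let $\Lambda$ be the lattice spanned by a basis of an $L'$-vector space, and let $e$ be one of the basis vectors. Let $\Phi$ be a $\sigma$-linear bijection which maps $e$ into $\varpi^{-3}\Lambda$ and the other basis vectors into $\Lambda$. Let $\Psi$ be the $\sigma$-linear map which kills $e$ and agrees with $\Phi$ on the other basis vectors. For $\ell\geq1$, let $c_\ell$ be the coefficient of $e$ in $\Psi^{\ell-1}\Phi e$.
\begin{enumerate}
\item If every $c_\ell$ is integral, then $\Phi^r\Lambda\subseteq\varpi^{-3}\Lambda$ for all $r\geq0$, and all slopes of $\Phi$ are non-negative.
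\item Otherwise, the least slope of $\Phi$ is $\min_\ell\val(c_\ell)/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\min\{0,\inf_\ell\val(c_\ell)/\ell\}$. For a vector $w$ with $e$-coefficient $w_e$, we have
\begin{equation}\label{E:rankone}
\Phi w=\Psi w+\sigma(w_e)\Phi e.
\end{equation}
Let $u_r$ be the $e$-coefficient of $\Phi^re$, so that $u_0=1$. For $r\geq1$, induction gives
\[
\Phi^re=\sum_{\ell=1}^r\sigma^\ell(u_{r-\ell})\Psi^{\ell-1}\Phi e,
\qquad
u_r=\sum_{\ell=1}^r\sigma^\ell(u_{r-\ell})\,c_\ell .
\]
Hence $\val(u_r)\geq\lambda r$. Since $\Psi\Lambda\subseteq\Lambda$, the coordinates of $\Phi^re$ have valuation at least $\lambda r-3$. By \eqref{E:rankone} and induction, the same bound holds for $\Phi^rw$ for all $w\in\Lambda$. The least slope of $\Phi$ is the limit of $\frac1r$ times the least valuation of an entry of $\Phi^r$ (see \cite{Ka}), so it is at least $\lambda$. This proves (1).

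Suppose that $\lambda<0$. As $\val(c_\ell)\geq-3$, the set of $\ell$ with $\val(c_\ell)=\lambda\ell$ is finite and non-empty. Let $\ell_0$ be its largest element. We have $\val(u_r)=\lambda r$ for $r=0$. If $r_0$ were the largest such $r$, the sum for $u_{r_0+\ell_0}$ would have exactly one term of valuation $\lambda(r_0+\ell_0)$, which is a contradiction. So equality holds for infinitely many $r$, and (2) follows.
\end{proof}

\subsection{Perturbations of a cycle}\label{S:cycle}

We call the indices $a\in\{0,\dots,2n-1\}$ \emph{positions}, and we read them modulo $2n$. Consider a monomial matrix $x_0\in G(L)$ given by
\[
x_0e_a=\pi^{\epsilon_a}e_{a+1},\qquad \epsilon_a\in\{0,1\},
\]
where a sign is allowed for $a=2n-1$. Choose integers $\theta_a$ and put $\tilde e_a=\varpi^{-\theta_a}e_a$. Then $\varpi^{-1}x_0\sigma$ sends $\tilde e_a$ to $\pm\varpi^{\kappa_a}\tilde e_{a+1}$, where
\begin{equation}\label{E:kappa}
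\kappa_a=2\epsilon_a-1+\theta_{a+1}-\theta_a .
\end{equation}
We call the move $a\to a+1$ a \emph{step} of \emph{cost} $\kappa_a$. Whenever $\theta_{a+1}-\theta_a=\pm1$, there is a unique choice of $\epsilon_a$ for which the step has cost zero. We shall always have $\kappa_{2n-1}=-3$, with the other costs non-negative and of sum $3$. It follows that $\sum\epsilon_a=n$, and so $x_0\in K\pi^\mu K\cap[b]$.

Suppose that the coefficient of $e_{a'}$ in $Ce_a$, for some matrix $C$, is written as
\[
\varpi^{\kappa+\theta_a-\theta_{a'}}\lambda\qquad\text{with }\lambda\in\cO .
\]
In the basis $(\tilde e_a)$ this entry is $\varpi^\kappa\lambda$. We call it a \emph{jump} $a\to a'$ of \emph{cost} $\kappa$, with \emph{label} $\lambda\bmod\pi$. For $h\in K_m$, the matrix $h-1$ has a \emph{free jump} $a\to a'$ for every pair of positions, with
\begin{equation}\label{E:cost}
\text{cost }\ 2m+\theta_{a'}-\theta_a\qquad\text{and label }\ z(a,a').
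\end{equation}
If this label is zero, we may regard the entry as a jump whose cost is larger by two and whose label is the next digit $z'$.

Our element $x$ will have the form $(1+C_1)(1+C_2)x_0$ with $1+C_i\in K_{m-1}$. We specify the $C_i$ by listing their jumps, which we call \emph{fixed}; the labels may be lifted to $\cO$ arbitrarily. All jumps will have non-negative cost. Lemma \ref{T:return} then applies to
\[
\Phi=\varpi^{-1}hx\sigma,\qquad \Lambda=\langle\tilde e_a\rangle,\qquad e=\tilde e_{2n-1}.
\]

\begin{defn}
A \emph{tour} is a sequence of turns, starting at position $2n-1$. A turn consists of a step, followed by at most one jump from each of $C_2$, $C_1$, and $h-1$, in this order. The tour stops the first time that a turn ends at $2n-1$. Its \emph{length} is the number of steps. Its \emph{cost} is the total cost of its moves, not counting the initial step to position $0$. Its \emph{weight} is the product, over its jumps, of $\sigma^r(\text{label})$, where $r$ is the number of steps after the jump. Let $T_{\ell,\kappa}\in k$ be the sum of the weights of the tours of length $\ell$ and cost $\kappa$.
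\end{defn}

\begin{prop}\label{T:tours}
In this situation the following hold.
\begin{enumerate}
\item If $hx\in[b]$, then $T_{\ell,0}=T_{\ell,1}=0$ for all $\ell$, and $\Phi^r\Lambda\subseteq\varpi^{-3}\Lambda$ for all $r\geq0$.
\item If there are no tours of cost zero, then $hx\in[b]$ if and only if $T_{\ell,1}=T_{\ell,2}=0$ for all $\ell$.
\item For $G=GSp_{2n}$, the conditions $T_{\ell,2}=0$ with $\ell>n$ may be omitted in (2).
\end{enumerate}
\end{prop}

\begin{proof}
The determinant of $\Phi$ is a unit. Hence $hx\in[b]$ if and only if $\Phi$ has no negative slope, which by Lemma \ref{T:return} means that every $c_\ell$ is integral. Expanding the matrix products gives
\[
c_\ell=\pm\sum_{\kappa\geq0}\varpi^{\kappa-3}\,\widetilde T_{\ell,\kappa},
\]
where $\widetilde T_{\ell,\kappa}\in\cO$ lifts $T_{\ell,\kappa}$. Since $L'=L\oplus\varpi L$, this is integral if and only if the sums over even and over odd $\kappa$ are both integral. Statements (1) and (2) follow.

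Under the conditions in (3), a non-integral $c_\ell$ has valuation $-1$ and satisfies $\ell>n$. If $\ell$ is the least such index, then $-1/\ell$ is a slope of $\Phi$. Its multiplicity is divisible by $\ell$, by the Dieudonn\'e-Manin classification over $L'$. But the $2n$ slopes of $\Phi$ are symmetric about zero, so at most $n$ of them are negative. Therefore every $c_\ell$ is integral.
\end{proof}

For use in Section \ref{S:proof}, we call a coordinate $z(a,a')$ \emph{extremal} if
\[
\epsilon_{a-1}=0,\quad\epsilon_a=1,\quad\epsilon_{a'-1}=1,\quad\epsilon_{a'}=0 .
\]
This holds when $\theta$ has a local maximum at $a$ and a local minimum at $a'$, and the four adjacent steps have cost zero.

\section{Reduction to sparse products}\label{S:sparse}

\begin{lemma}\label{T:normal}
Let $V$ be an affine variety. There are $d\geq1$ and affine-linear forms $\varphi_\nu,\chi_\nu$ in $w=(w_1,\dots,w_d)$ such that the reduced zero locus of
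\begin{equation}\label{E:normal}
w_\nu\,\varphi_\nu(w)+\chi_\nu(w)=0\qquad(1\leq\nu\leq d)
\end{equation}
is the product of $V$ with an affine space. The projection to $V$ is given by some of the coordinates.
\end{lemma}

\begin{proof}
Introduce a variable for each intermediate result in an evaluation of the equations of $V$. Every equation is then affine-linear or of the form $w_iw_j=w_{j'}$. In each equation of the second kind, replace the first factor by a new variable, and add a linear equation identifying this variable with $w_i$. Assign to each linear equation a new unconstrained variable, with $\varphi=0$. Finally, assign the equation $0=0$ to every remaining variable.
\end{proof}

For an integer $c\geq-1$ and finitely supported sequences $\xi,\zeta$ in $k$, put
\[
P_l(\xi,\zeta)=\sum_{i+j=l}\zeta_j\,\sigma^{2l+c}(\xi_i).
\]
This is the coefficient of $\sigma^{2l+c}$ in the operator $\big(\sum_j\zeta_j\sigma^{2j}\big)\sigma^c\big(\sum_i\sigma^{2i}\xi_i\big)$. Sequences are always extended by zero.

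\begin{prop}\label{T:sparse}
Let $V$ be an affine variety. There are an integer $D$ and sets of integers $A,B\subseteq[1,D]$ and $E\subseteq[2,D]$ with the following property. For every $c\geq-1$, there are $\alpha,\beta\in k^{[1,D]}$ and $\gamma\in k^E$ such that the reduced variety
\[
\mathcal V=\{(\xi,\zeta)\in k^A\times k^B:\ P_l(\alpha+\xi,\beta+\zeta)+\gamma_l=0\ \text{ for all }l\in E\}
\]
is the product of $V$ with an affine space. The projection to $V$ is given by some of the coordinates $\xi_i$.
\end{prop}

\begin{proof}
Start from the equations \eqref{E:normal}. Choose $4d$ integers $i_\nu,i'_\nu,j_\nu,j'_\nu$ with the following property: every non-trivial integer combination of them, whose coefficients have sum zero and absolute values of sum at most $6$, has absolute value greater than $3$. They can be chosen one at a time, since each new integer has only $O(d^5)$ values to avoid. After adding a common constant, we may assume that the least of them exceeds their largest difference by at least $2$. Put
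\[
A=\{i_\nu,i'_\nu\}_\nu,\quad B=\{j_\nu,j'_\nu\}_\nu,\quad l_\nu=i_\nu+j_\nu,\quad E=\{l_\nu-1,l_\nu,l_\nu+1,l_\nu+2\}_\nu .
\]
The $4d$ listed elements of $E$ are distinct, and we have:
\begin{enumerate}
\item[($i$)] if $i\in A$, $j\in B$, and $i+j\in E$, then $(i,j)=(i_\nu,j_\nu)$ for some $\nu$;
\item[($ii$)] subtraction is injective on $E\times A$ and on $E\times B$, and takes positive values there.
\end{enumerate}
For example, if $l-i=l'-i'$, then some combination $l_\nu-l_{\nu'}-i+i'$ has absolute value at most $3$, so it is trivial. The coefficient of $j_\nu$ shows that $\nu=\nu'$, and then $i=i'$. The other assertions are proved in the same way. Choose $D$ at least as large as every element of $A\cup B\cup E$.

Write $w_\nu=\xi_{i_\nu}$ and $\tau_l=\sigma^{2l+c}$. We attach one equation to each $l\in E$:
\begin{align*}
l&=l_\nu+2: & \zeta_{j'_\nu}-\tau_l(\varphi_\nu(w))&=0,\\
l&=l_\nu+1: & \zeta_{j'_\nu}-\tau_l(\xi_{i'_\nu})&=0,\\
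l&=l_\nu-1: & \zeta_{j_\nu}-\tau_l(\xi_{i'_\nu})&=0,\\
l&=l_\nu: & \zeta_{j_\nu}\tau_l(w_\nu)+\tau_l(\chi_\nu(w))&=0 .
\end{align*}
On $k$-points, the first three say that
\[
\zeta_{j'_\nu}=\tau_{l_\nu+2}(\varphi_\nu(w)),\qquad \xi_{i'_\nu}=\sigma^2(\varphi_\nu(w)),\qquad \zeta_{j_\nu}=\tau_{l_\nu}(\varphi_\nu(w)).
\]
The fourth then becomes $\tau_{l_\nu}$ applied to \eqref{E:normal}. Only non-negative powers of $\sigma$ occur. The reduced solution set is therefore the graph of a morphism defined on the variety of Lemma \ref{T:normal}.

By ($i$), the equation attached to $l$ has the form
\[
P_l(\xi,\zeta)+\sum_{j\in B}\lambda_{l,j}\,\zeta_j+\sum_{i\in A}\lambda'_{l,i}\,\tau_l(\xi_i)+\lambda''_l=0,
\]
with $\lambda_{l,j}\in\{0,1\}$. By ($ii$), we may define $\alpha_{l-j}=\lambda_{l,j}$ and $\beta_{l-i}=\lambda'_{l,i}$, with all other entries zero. If we put $\gamma_l=\lambda''_l-P_l(\alpha,\beta)$, the left side equals $P_l(\alpha+\xi,\beta+\zeta)+\gamma_l$.
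\end{proof}

\begin{remark}\label{R:size}
We may take $D=O(d^5)$. If the equations of $V$ have coefficients in $\F_p$, then $\sigma$ fixes them. In that case $\alpha,\beta,\gamma$ have entries in $\F_p$, and all the data can be computed in polynomial time.
\end{remark}

\section{The general linear group}\label{S:GL}

\begin{prop}\label{T:GL}
Theorem \ref{T:lifts} holds for $GL_{2n}$ and $m\geq2$. Moreover, the projection $Y\to V$ is given by extremal coordinates.
\end{prop}

\begin{proof}
Put $H=2m-1$, and apply Proposition \ref{T:sparse} with $c=H-4$.

\smallskip
\textit{The cycle.} We call $\theta_a$ the height of $a$. The positions form three consecutive runs, with the following heights, all in $[0,H]$.
\begin{itemize}
\item The first run rises from $0$ to $H$. Let $s$ be its position of height $H$. The run continues through the positions $s+\rho$ for $1\leq\rho\leq c+4D+2m+1$. For even $\rho$ the height is $H-2$. For odd $\rho$ it is $H-1$, except that it is $H-3$ when $\rho=2l+c$ with $l\in E$.
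\item The second run falls from $H-1$ to $1$. It continues through positions $r_D,\dots,r_1$, each followed by one position of height $1$. It then rises to $H-1$ and continues through positions $r'_1,\dots,r'_D$, each followed by one position of height $H-1$. The height of $r_i$ is $0$ if $i\in A$ and $2$ otherwise. The height of $r'_j$ is $H$ if $j\in B$ and $H-2$ otherwise.
\item The third run falls from $H-1$ to $0$, and ends with two positions of heights $1$ and $2$. Let $t$ be its position of height $0$.
\end{itemize}
Note that
\begin{equation}\label{E:distance}
r'_j-r_i=2(i+j)+c .
\end{equation}
Within each run, consecutive heights differ by one, and we give the steps cost zero. At the ends of the three runs we take $\epsilon=1,1,0$ respectively. By \eqref{E:kappa}, these steps have costs $2,1,-3$. Summing \eqref{E:kappa} shows that the number of positions is even, and we call it $2n$. This defines $x_0$.

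Let $C_2=0$, and let $C_1$ consist of the following jumps:
\[
\begin{array}{llll}
s\to r_i & \text{cost }1, & \text{label }\alpha_i & (1\leq i\leq D),\\
r'_j\to t & \text{cost }1, & \text{label }\beta_j & (1\leq j\leq D),\\
s+2l+c\to t & \text{cost }2, & \text{label }\gamma_l & (l\in E).
\end{array}
\]
In each case $\kappa+\theta_a-\theta_{a'}$ is $2m$ or $2m-2$. Hence $x=(1+C_1)x_0$ lies in $K_{m-1}x_0$.

\smallskip
\textit{Tours of cost at most one.} By \eqref{E:cost}, every free jump has cost at least $1$, with equality only for jumps from height $H$ to height $0$. A tour must pass from the first run to the third, and every move between runs has positive cost. So no tour has cost $0$, and the only tour of cost $1$ uses the jump $s\to t$. The equations $T_{\ell,1}=0$ therefore say that
\begin{equation}\label{E:GL1}
z(s,t)=0 .
\end{equation}
We assume this from now on, so that tours using this jump have weight zero. Let $\ell_0$ be the length of the tour just found, and write the length of any tour as $\ell_0+\rho$.

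\smallskip
\textit{Tours of cost two.} First consider tours with a single move of positive cost, which must be a jump from the first run to the third. It is either a free jump to $t$ from a position of height $H-1$, or a free jump $s\to t\pm1$, or a fixed jump with label $\gamma_l$. A jump $s+\rho\to t$ gives length $\ell_0+\rho$, and the jump $s\to t\pm1$ gives length $\ell_0\mp1$.

Next consider tours with two moves of cost $1$. The first is a jump from $s$. If it lands in the first run, the second must be $s\to t$, which we have excluded. So it lands at some $r_i$. The second move is either a jump $r'_j\to t$ or the step at the end of the second run. By \eqref{E:distance}, the former gives $\rho=2(i+j)+c$. The latter gives the same length and weight as a jump with $j=D+m$ and label $1$ would give. Put
\[
\xi_i=z(s,r_i)\quad(i\in A),\qquad \zeta_j=z(r'_j,t)\quad(j\in B),
\]
and let $\beta'$ be $\beta$ with the additional entry $\beta'_{D+m}=1$. The tours of this kind with $\rho=2l+c$ have total weight $\sigma^2\big(P_l(\alpha+\xi,\beta'+\zeta)\big)$. They occur only for $2\leq l\leq2D+m$, and the additional entry has no effect when $l\leq D$.

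The equations $T_{\ell,2}=0$ are thus equivalent to
\begin{align}
z(s,t+1)+\sigma(z(s-1,t))&=0,\label{E:GL2}\\
z(s+1,t)+\sigma(z(s,t-1))&=0,\label{E:GL3}\\
z(s+2l+c,t)+P_l(\alpha+\xi,\beta'+\zeta)&=0\qquad(l\notin E,\ 2l+c\geq3,\ l\leq2D+m),\label{E:GL4}\\
\gamma_l+P_l(\alpha+\xi,\beta+\zeta)&=0\qquad(l\in E).\label{E:GL5}
\end{align}

By Proposition \ref{T:tours}(2), we may take $Y$ to be the reduced zero locus of \eqref{E:GL1}--\eqref{E:GL5}. In each of \eqref{E:GL1}--\eqref{E:GL4}, the first term is a coordinate which occurs nowhere else in the system. The equations \eqref{E:GL5} define $\mathcal V$. Hence $Y$ is the product of $\mathcal V$ with an affine space. Finally, each $\xi_i$ labels a jump from a local maximum of $\theta$ to a local minimum, so it is extremal.
\end{proof}

\begin{remark}
For $m=1$ we would have $H=1$, and the heights in a run would be forced to alternate between $0$ and $1$. The freedom to prescribe the sets $A$, $B$, and $E$ first appears at $m=2$.
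\end{remark}

\section{The symplectic group}\label{S:GSp}

In the symplectic case the cycle must be self-dual, and each jump comes with a mirror image. We separate the unwanted tours from the useful ones by placing their lengths far apart.

\begin{prop}\label{T:GSp}
Theorem \ref{T:lifts} holds for $GSp_{2n}$ and $m\geq3$. Moreover, $x$ has multiplier $\pi$, and the projection $Y\to V$ is given by extremal coordinates.
\end{prop}

\begin{proof}
Let $H=2m-1\geq5$, and take $D,A,B,E$ from Proposition \ref{T:sparse}. Put $M=100(D+m)$ and $c=M+2D+4$, and take the corresponding $\alpha,\beta,\gamma$. Extend $\beta$ by $\beta_{D+1}=1$; this does not change $P_l$ for $l\in E$. Define
\begin{gather*}
u=H+4D+1,\qquad u'=u+3M,\qquad n=u'+5M+1,\\
d_i=2i+2D+3,\qquad v_j=u+M+1+2j,\qquad \rho_l=2l+c-3M,
\end{gather*}
for $1\leq i\leq D$, $1\leq j\leq D+1$, and $l\in E$. We write $\rho\approx\rho'$ if $|\rho-\rho'|<M/2$. Thus $\rho_l\approx-2M$.

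\smallskip
\textit{The cycle.} We define heights $\eta_0,\dots,\eta_{n-1}\in[0,H]$, with consecutive values differing by one and with $\eta_a\equiv a+1\pmod2$.
\begin{itemize}
\item The heights first rise from $\eta_0=1$ to $\eta_{u-4D-4}=H-2$.
\item For $w\in\{u,u'\}$, call $[w-4D-4,\,w+2]$ a \emph{window}. The height is $H$ at $w$. It is $H-1$ at $w\pm1$ and at $w-d_i$ for $i\in A$. Elsewhere in the window it is $H-2$ or $H-3$, according to parity.
\item Between the windows, the heights fall from $H-2$ to $1$, alternate between $1$ and $2$, and rise to $H-2$ again. As an exception, $\eta_{v_j}=0$ for $j\in B$.
\item After the second window, the heights alternate between $H-3$ and $H-2$. As an exception, the height is $H-4$ at $n-1$ and at $u'-\rho_l$ for $l\in E$.
\end{itemize}
For $a<n-1$, define $\epsilon_a$ by $2\epsilon_a-1=\eta_a-\eta_{a+1}$, and put
\[
x_0e_a=\pi^{\epsilon_a}e_{a+1},\quad x_0f_a=\pi^{1-\epsilon_a}f_{a+1},\quad x_0e_{n-1}=\pi f_0,\quad x_0f_{n-1}=-e_0 .
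\]
This is a symplectic similitude with multiplier $\pi$. From now on we name positions by their basis vectors, and we set
\[
\theta(e_a)=\eta_a,\qquad\theta(f_a)=H-1-\eta_a .
\]
The steps $e_{n-1}\to f_0$ and $f_{n-1}\to e_0$ have costs $3$ and $-3$, and all other steps have cost zero. By \eqref{E:cost}, the free jumps have the following costs:
\[
\begin{array}{ll}
e_s\to f_t: & (H-\eta_s)+(H-\eta_t),\\
e_s\to e_t\ \text{ and }\ f_t\to f_s: & 1+(H-\eta_s)+\eta_t,\\
f_s\to e_t: & 2+\eta_s+\eta_t .
\end{array}
\]
Their labels satisfy $z(e_s,f_t)=z(e_t,f_s)$, and $z(e_s,e_t)=-z(f_t,f_s)$ for $s\neq t$.

Let $C_1$ consist of the jumps
\[
\begin{array}{lll}
e_u\to f_{u-d_i} & \text{cost }1, & \text{label }\alpha_i,\\
e_{u'}\to f_{u'-d_i} & \text{cost }1, & \text{label }-\sigma^{3M}(\alpha_i),\\
e_{u'}\to f_{u'-\rho_l} & \text{cost }2, & \text{label }\sigma^{-\rho_l}(\gamma_l),
\end{array}
\]
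where each $e_s\to f_t$ is accompanied by $e_t\to f_s$ with the same matrix entry. Let $C_2$ consist of the jumps $f_{v_j}\to f_{u'}$ of cost $1$ and label $\beta_j$, each accompanied by $e_{u'}\to e_{v_j}$ with the opposite matrix entry. The exponents $\kappa+\theta_a-\theta_{a'}$ are again $2m$ or $2m-2$. So $1+C_1$ and $1+C_2$ are symplectic and lie in $K_{m-1}$. Put $x=(1+C_1)(1+C_2)x_0$.

Write the length of a tour as $n+\rho$. A tour of cost at most $2$ must use a jump $e_s\to f_t$, which we call a \emph{crossing}. If this is its only jump, then $\rho=s-t$, and the weight is $\sigma^{n-1-t}$ applied to the label. The remaining jumps of cost at most $1$ are the \emph{inner} jumps
\begin{equation}\label{E:inner}
e_u\to e_{v_j},\qquad e_{u'}\to e_{v_j},\qquad f_{v_j}\to f_u,\qquad f_{v_j}\to f_{u'}
\end{equation}
of cost $1$. These change $\rho$ by approximately $-M$, $2M$, $M$, and $-2M$, respectively.

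\smallskip
\textit{Tours of cost zero.} These consist of one crossing with $s,t\in\{u,u'\}$. Suppose that $hx\in[b]$. Proposition \ref{T:tours}(1) gives
\[
z(e_u,f_{u'})=0,\qquad \sigma^{3M}(z(e_u,f_u))+z(e_{u'},f_{u'})=0 .
\]
Now consider tours of cost $1$ with $\rho=v_{D+1}-u'\approx-2M$. A crossing of cost $1$ has both indices in the windows, so on its own it gives $\rho\approx0$ or $\rho\approx\pm3M$. By \eqref{E:inner}, the only tour which can contribute uses $e_u\to f_u$ and then the fixed jump $f_{v_{D+1}}\to f_{u'}$, whose label is $1$. Its weight must vanish, and therefore
\begin{equation}\label{E:Sp0}
z(e_u,f_u)=z(e_u,f_{u'})=z(e_{u'},f_{u'})=0 .
\end{equation}
We now consider an arbitrary $h$ satisfying \eqref{E:Sp0}, and we regard these crossings as having cost $2$. No tours of cost zero remain, so parts (2) and (3) of Proposition \ref{T:tours} apply.

\smallskip
\textit{Tours of cost one.} These consist of one crossing. The fixed crossings from the two windows cancel, by the choice of their labels. Since $z(e_s,f_t)=z(e_t,f_s)$, the equation for $-\rho$ is a Frobenius twist of the equation for $\rho$. What remains is one equation for each odd $\rho>0$, namely
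\begin{equation}\label{E:Sp1}
\sum_{s-t=\rho,\ \eta_s+\eta_t=2H-1}\sigma^{n-1-t}(z(e_s,f_t))=0 .
\end{equation}
Different equations involve disjoint sets of coordinates. Each non-empty one expresses its coordinate with largest $t$ as a polynomial in the others. For $\rho=d_i$ with $i\in A$, it reads $z(e_{u'},f_{u'-d_i})=-\sigma^{3M}(z(e_u,f_{u-d_i}))$. So the coordinates
\[
\xi_i=z(e_u,f_{u-d_i})\quad(i\in A),\qquad\zeta_j=z(f_{v_j},f_{u'})\quad(j\in B)
\]
are still unconstrained.

\smallskip
\textit{Tours of cost two.} Such a tour has either one crossing of cost $2$, or one crossing of cost $1$ and one inner jump. In both cases $\rho$ is even. By Proposition \ref{T:tours}(3), we need only consider $\rho\leq0$.

First let $\rho=\rho_l\approx-2M$ with $l\in E$. A free crossing of cost $2$ has $\eta_s+\eta_t\geq2H-2$. So one of $s,t$ lies in a window, and both have height at least $H-2$. Together with $t-s\approx2M$, this forces $t$ to lie after the second window, and then $s=u'$. But $\eta_{u'-\rho_l}=H-4$. Hence the only single crossing which contributes is the fixed one with label $\sigma^{-\rho_l}(\gamma_l)$.

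For a tour with an inner jump, \eqref{E:inner} leaves two possibilities. One is a crossing with $s-t\approx-3M$, followed by $f_{v_j}\to f_u$. This cannot occur, because such a crossing lands beyond every $f_{v_j}$. The other is a crossing within the first window, followed by $f_{v_j}\to f_{u'}$. Here $\rho=\rho_l$ means that
\[
s-t=2(l-j)+2D+3 .
\]
The right side is at least $3$, since $j\leq D+1$. So the crossing is $e_u\to f_{u-d_i}$ with $i+j=l$. There are $v_j-(u-d_i)=2l+c$ steps between the two jumps. Altogether,
\[
T_{n+\rho_l,\,2}=\sigma^{n-1-u'}\big(P_l(\alpha+\xi,\beta+\zeta)+\gamma_l\big).
\]
These equations define $\mathcal V$.

It remains to treat the other even values $\rho\leq0$. If $\rho\leq-5M$, the only possible tour is the free crossing $e_u\to f_{u-\rho}$. The equation is then either empty or says that its label is zero. If $-5M<\rho<0$, the free crossing $e_{u'}\to f_{u'-\rho}$ has cost $2$. If $\rho=0$, so does $e_{u'+1}\to f_{u'+1}$. In these last two cases, no other tour of cost $2$ and the same length has its last jump landing further along the cycle. Indeed, a tour with an inner jump has its last landing at an index at most $u'+1$, and a single crossing further along would cost at least $3$. After we remove a common power of $\sigma$, the equation therefore expresses the label of the indicated crossing as a polynomial in the other coordinates. In all three cases, that label occurs in no other equation that we impose.

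Thus \eqref{E:Sp0}, \eqref{E:Sp1}, and the equations $T_{\ell,2}=0$ for $\ell\leq n$ define a reduced variety $Y$ which is the product of $\mathcal V$ with an affine space. The function $\theta$ has a local maximum at $e_u$ and a local minimum at $f_{u-d_i}$ for $i\in A$, so the $\xi_i$ are extremal.
\end{proof}

Propositions \ref{T:GL} and \ref{T:GSp} together prove Theorem \ref{T:lifts}.

\begin{remark}\label{R:symplectic}
The construction uses the heights $0$, $2$, $H-4$, and $H-2$ for different purposes, and it needs $H-4>0$ and $H-2>2$. This is why we assume $m\geq3$. We do not know whether another self-dual cycle would give the result for $m=2$.
\end{remark}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Proof of Theorem \ref{T:main}}

We begin with a standard description of the double cosets.

\begin{lemma}\label{T:coset}
Let $x\in K\pi^\mu K$ and $y\in G(L)$. Then $y\in K_mxK_m$ if and only if
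\[
y\equiv x\quad\text{and}\quad\pi y^{-1}\equiv\pi x^{-1}\pmod{\pi^m}.
\]
In equal characteristic, the same holds with $k$ replaced by any $k$-algebra.
\end{lemma}

\begin{proof}
The congruences are necessary because $x$ and $\pi x^{-1}$ are integral. For the converse we may assume $x=\pi^\mu$, as $K_m$ is normal in $K$. The lower right block of $y$ is congruent to $1$, and the off-diagonal blocks are congruent to $0$. So $y$ lies in the open cell of $G$ for this block decomposition, and $y=u^+y_0u^-$ with $u^\pm\in K_m$ and $y_0$ block diagonal. The element $y_0$ satisfies the same two congruences, and these give $y_0\pi^{-\mu}\in K_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Proposition \ref{T:GL} or \ref{T:GSp} to the Frobenius twist $\sigma^{-1}(V)$. Then $\sigma(Y)\cong V\times\A^N$, and the projection to $V$ is given by extremal coordinates. Write $X=X^m_x(b)$, and let
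\[
\mathcal Y=\{(h_1,h_2)\in K_m\times K_m:\ h_2\sigma(h_1)K_{m+2}\in\sigma(Y)\}.
\]
Using $h_1$ and $h_2\sigma(h_1)$ as coordinates, we see that $\mathcal Y$ is the product of $V$ with an infinite-dimensional affine space. In particular, it is reduced and its $k$-points are dense. These points are exactly the pairs with $h_1xh_2\in[b]$.

\smallskip
\textit{The morphism.} For $gK_m\in X$, write $g^{-1}b\sigma(g)=h_1xh_2$, and let $\psi(gK_m)$ be the image of $(h_1,h_2)\in\mathcal Y$ in $V$. Replacing $g$ by $gh$ with $h\in K_m$ replaces the pair by $(h^{-1}h_1,h_2\sigma(h))$, which does not change $h_2\sigma(h_1)$.

Two factorizations of the same element differ by $k_1,k_2\in K_m$ with $k_1x=xk_2$. We claim that the extremal coordinates of $k_1$ and $k_2$ vanish. Conjugation by $K_1$ is trivial on $K_m/K_{m+1}$, so we may replace $x$ by $x_0$. Let $k_i(a,a')$ denote the coefficient of $e_{a'}$ in $k_ie_a$. Then
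\[
\pi^{\epsilon_a}\,k_1(a+1,a'+1)=\pm\,\pi^{\epsilon_{a'}}\,k_2(a,a').
\]
If $z(a,a')$ is extremal, this identity shows that $\pi^{m+1}$ divides $k_2(a,a')$. The same identity for $(a-1,a'-1)$ shows that $\pi^{m+1}$ divides $k_1(a,a')$. This proves the claim. Since the coordinates $z(a,a')$ are additive on $K_m$, the map $\psi$ is well defined.

The projection $G(L)\to G(L)/K_m$ has local sections. By Lemma \ref{T:coset}, $\psi$ is therefore given locally by regular functions, so it is a morphism on the reduced scheme $X$. It is $J_b(F)$-invariant by construction. It is surjective because every $k$-point of $\mathcal Y$ gives an element of $[b]$.

\smallskip
\textit{Smoothness.} We use the rigidity of quasi-isogenies, in the manner of \cite{HV}. Let $R$ be the completed local ring of $X$ at a closed point, and let $S$ be that of $V$ at its image. Choose a surjection of local $S$-algebras
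\[
R'=S[[t_1,\dots,t_r]]\longrightarrow R .
\]
The rings $R$ and $R'$ are reduced. It suffices to find an $S$-algebra section of this surjection, since a retract of $R'$ is formally smooth over $S$.

Represent the tautological $R$-point of $X$ by $g\in G(R((\pi)))$. Since $R$ is reduced, Lemma \ref{T:coset} gives $g^{-1}b\sigma(g)=h_1xh_2$ with $(h_1,h_2)\in\mathcal Y(R)$. Here $\sigma$ raises coefficients to the $q$-th power. By the product structure of $\mathcal Y$, this pair lifts to a point $(h_1',h_2')\in\mathcal Y(R')$ over the given point of $V(R')$. Put $y=h_1'xh_2'$. Let $g_0\in G(L)$ be the value of $g$ at the closed point, and define $g_{i+1}=b\sigma(g_i)y^{-1}$ in $G(R'((\pi)))$. If $\mathfrak m$ is the maximal ideal of $R'$, then $g_1\equiv g_0$ modulo $\mathfrak m$. By induction, $g_{i+1}\equiv g_i$ modulo $\mathfrak m^{q^i}$, coefficient by coefficient.

We claim that the orders of the poles of $g_i^{\pm1}$ at $\pi=0$ are bounded. We have
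\[
g_i=\big(\varpi^{-i}\,b\,\sigma(b)\cdots\sigma^{i-1}(b)\big)\ \sigma^i(g_0)\ \big(\varpi^{-i}\,y\,\sigma(y)\cdots\sigma^{i-1}(y)\big)^{-1}.
\]
The first factor and its inverse have bounded poles because $b\sigma$ is isoclinic of slope $1/2$. The poles of $\sigma^i(g_0)^{\pm1}$ do not depend on $i$. For the last factor, recall that at each $k$-point of $\mathcal Y$, the element $h_1xh_2$ is $\sigma$-conjugate under $K$ to an element of $K_mx\cap[b]$. By Proposition \ref{T:tours}(1), the corresponding product has poles bounded independently of $i$ and of the point. So does its inverse, because its determinant is a unit. As $\mathcal Y$ is reduced with dense $k$-points, these bounds hold for its universal point, and hence for $y$. The claim follows.

Consequently, the $g_i$ converge coefficientwise to an element $g'\in G(R'((\pi)))$ with $g'^{-1}b\sigma(g')=y$. Over $R$, both $g'$ and $g$ are fixed by the iteration, and they agree at the closed point. The same congruence argument then shows that they are equal over $R$. Since $R'$ is reduced, $g'K_m$ is an $R'$-point of $X$. It extends the tautological $R$-point and lies over the given point of $V(R')$, so it defines the required section.
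\end{proof}

\subsection{Proof of Corollary \ref{T:abelian}}\label{S:corproof}

Let $F=\Q_p$, and let $V$ be the reduced zero locus of the given system. By Remark \ref{R:size}, the matrix $x$ of Theorem \ref{T:lifts} has polynomial size and can be computed in polynomial time. Its entries are integers if we lift the labels to integers. The system has a solution if and only if $K_mx$ meets $[b]$.

The Frobenius and Verschiebung of $\mathbb X_y$ are $y\sigma$ and $\sigma^{-1}py^{-1}$. By Dieudonn\'e theory and Lemma \ref{T:coset}, a $p$-divisible group has $p^m$-torsion isomorphic to $\mathbb X_x[p^m]$ if and only if it is isomorphic to $\mathbb X_y$ for some $y\in K_mxK_m$. After $\sigma$-conjugation by $K_m$, we may take $y\in K_mx$. Every supersingular $p$-divisible group is isogenous to that of a power of a supersingular elliptic curve, so it is the $p$-divisible group of a supersingular abelian variety. This proves the corollary for $GL_{2n}$.

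In the symplectic case, an isomorphism modulo $p^m$ which respects the pairings lifts to $Sp_{2n}(\cO)$, so the same argument produces an element of $K_mx\cap[b]$. Conversely, an element $y\in K_mx\cap[b]$ has multiplier in $p(1+p^m\cO)$. By Lang's theorem, the form can be rescaled by an element of $1+p^m\cO$ so that it defines a principal quasi-polarization of $\mathbb X_y$. Every principally quasi-polarized $p$-divisible group over $k$ is that of a principally polarized abelian variety \cite[Proposition 5.3]{Ha}, which gives the other implication.

Finally, Boolean satisfiability reduces to the solvability of polynomial systems over $\overline{\F}_p$ by means of the equations $w^2=w$. This gives NP-hardness. \qed

\end{document}
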